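\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\TT}{\mathbb T}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Localization at almost every energy]{On localization at almost every energy for H\"older potentials over shifts and skew-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

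\begin{abstract}
We revisit the theorem of Chan, Goldstein and Schlag on localization, off a null set of energies, for $C^\alpha$ potentials with positive Lyapunov exponent. Their argument produces a null set which depends on the phase. We prove that form of the theorem in about a page, for all continuous potentials. Their printed statement asks for a null set which does not depend on the phase. We give a short proof of this stronger form when $\alpha>2/3$ for the shift and $\alpha>8/9$ for the skew-shift, hence for all $C^1$ potentials. We do not obtain the stronger form for smaller $\alpha$.
\end{abstract}

\maketitle

\section{Statement of the results}

Let $V:\TT^2\to\IR$ be continuous. We study the equation
\begin{equation}\label{eq:H}
[H(x,\omega)\psi](n):=-\psi(n+1)-\psi(n-1)+V(T_\omega^nx)\psi(n)=E\psi(n),\qquad n\in\IZ .
\end{equation}
Here $T=T_\omega$ is the shift $x\mapsto x+\omega$ with $\omega\in\TT^2$, or the skew-shift $(x_1,x_2)\mapsto(x_1+x_2,x_2+\omega)$ with $\omega\in\TT$. The Lyapunov exponent is
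\[
L(\omega,E)=\lim_{N\to\infty}\frac1N\int_{\TT^2}\log\Big\|\prod_{m=N}^{1}
\begin{bmatrix}V(T_\omega^mx)-E&-1\\1&0\end{bmatrix}\Big\|\,dx .
\]
The property at issue is
\begin{equation}\label{eq:P}
\text{each polynomially bounded solution of \eqref{eq:H} is } O\big(e^{-L(\omega,E)|n|/2}\big).
\end{equation}

Theorem~1.1 of Chan, Goldstein and Schlag \cite{CGS} assumes that $V\in C^\alpha$, $\alpha>0$, and that $L>0$ everywhere. It asserts that for a.e.\ $\omega$ there is a null set $\cE_\omega$ such that \eqref{eq:P} holds for a.e.\ $x$ and all $E\notin\cE_\omega$. The order of the quantifiers needs care. The proof in \cite{CGS} starts by fixing a phase $x_0$. The sets of energies removed in Propositions~4.7 and~5.4 of that paper depend on $x_0$, since they contain neighborhoods of Dirichlet eigenvalues along its orbit. We have found no step there which removes this dependence. We therefore treat two forms of the theorem, starting with the one in which the phase is fixed first.

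\begin{theorem}\label{th:1}
Let $V$ be continuous and let $T_\omega$ be ergodic, as is the case for a.e.\ $\omega$. For every $x\in\TT^2$ there is a set $\cE_{\omega,x}$ with $\mes\cE_{\omega,x}=0$ such that \eqref{eq:P} holds for all $E\notin\cE_{\omega,x}$ with $L(\omega,E)>0$. In fact, for these $E$ the only polynomially bounded solution is $\psi\equiv0$.
\end{theorem}

Thus a null set which may depend on $x$ can absorb all generalized eigenvalues at which $L>0$. In the next theorem the quantifiers are in the order printed in \cite{CGS}.

\begin{theorem}\label{th:2}
Let $V\in C^\alpha(\TT^2)$, with $\alpha>2/3$ for the shift and $\alpha>8/9$ for the skew-shift. There is a set $Q$ with $\mes Q=0$, and for each $\omega\notin Q$ a set $\cE_\omega$ with $\mes\cE_\omega=0$, such that for a.e.\ $x\in\TT^2$ and all $E\notin\cE_\omega$ the following is true. If $0<\lambda<L(\omega,E)$ and $\psi$ is a polynomially bounded solution of \eqref{eq:H}, normalized by $|\psi(0)|+|\psi(1)|=1$, then
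\[
|\psi(n)|\le C(x,\omega,E,\lambda)\,e^{-\lambda|n|},\qquad n\in\IZ .
\]
\end{theorem}

Taking $\lambda=L/2$ gives the printed statement for these $\alpha$. This includes the $C^1$ potentials to which the body of \cite{CGS} is devoted. \emph{For the remaining $\alpha$ we fall short of the printed statement}: there we prove only Theorem~\ref{th:1}, and we do not know whether the null set can be made independent of the phase.

For analytic $V$, localization without removal of energies is due to Bourgain and Goldstein \cite{BG} for shifts, and to Bourgain, Goldstein and Schlag \cite{BGS} for the skew-shift at large disorder. Klein \cite{Kl} treated Gevrey potentials. For H\"older potentials, Jitomirskaya and Mavi \cite{JM} and Han and Jitomirskaya \cite{HJ} derived bounds on transport from positivity of $L$.

We claim no new method for Theorem~\ref{th:1}. For a.e.\ $x$, property \eqref{eq:P} at a.e.\ $E$ with $L>0$ already follows from the theorems of Oseledets and Fubini, as in the Ishii--Pastur argument \cite{Pa}. Our proof for every $x$ is a whole-line version of the potential-theoretic reasoning of Simon \cite{Si} and of Goldsheid and Sodin \cite{GSo}.

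Theorem~\ref{th:2} follows the usual scheme of excluding double resonances \cite{DK,BG}. From \cite{CGS} we keep three ideas: cutting an interval into short blocks, discarding energies by Fubini's theorem, and moving $T^k_\omega x$ by a very small change of $\omega$. Determinants are estimated by counting eigenvalues and using the Thouless formula, as in the work of Jitomirskaya and Kachkovskiy \cite{JK} on monotone potentials. Shi and Wen \cite{SW} use a related count of zeros based on Weyl sums. The step which appears to be new is Section~\ref{sec:3}, where the discarded energies are chosen without reference to the phase. No large deviation theorem is needed, and no result of \cite{CGS} is used.

We add three comments.
\begin{itemize}
\item[(1)] The lower bound on $\alpha$ enters only in Proposition~\ref{prop:elim}.
\item[(2)] Positivity of $L$ is needed only at the energy under consideration. So both theorems apply at large disorder, wherever $L$ is known to be positive.
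\item[(3)] The density of states is the average over $x$ of the spectral measures. If it is absolutely continuous, then the set $\cE_\omega$ of Theorem~\ref{th:2} has spectral measure zero for a.e.\ $x$. When $L>0$, Shnol's theorem then gives complete Anderson localization. Theorem~\ref{th:1} does not allow this deduction.
\end{itemize}

\section{Averages of Dirichlet eigenvalues and the proof of Theorem \ref{th:1}}\label{sec:2}

For a finite interval $I\subset\IZ$, let $H_I(x,\omega)$ be the Dirichlet restriction of $H(x,\omega)$ to $I$. Let $f_I=\det(H_I-E)$, and let $\nu_I$ be the normalized counting measure of the eigenvalues of $H_I$. Thus
\[
|I|^{-1}\log|f_I|=\int\log|t-E|\,d\nu_I(t).
\]
We write $\la\cdot\ra$ for the mean over $\TT^2$. In this section $T_\omega$ is ergodic. We use three classical facts.
\begin{itemize}
\item[(a)] Birkhoff averages of continuous functions converge uniformly on $\TT^2$ to the mean (unique ergodicity, see \cite{Fu}).
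\item[(b)] There is a compactly supported probability measure $\nu=\nu_\omega$, the density of states, such that $\int g\,d\nu=\lim N^{-1}\la\tr g(H_{[1,N]})\ra$ for continuous $g$. The Thouless formula $L(\omega,E)=\int\log|t-E|\,d\nu(t)$ holds for all $E\in\IR$. See \cite{AS,CS}.
\item[(c)] The ordered eigenvalues of Hermitian matrices $X,Y$ obey $\max_j|E_j(X)-E_j(Y)|\le\|X-Y\|$ and $\sum_j|E_j(X)-E_j(Y)|\le\tr|X-Y|$ (Weyl and Lidskii, see \cite[Chapter~III]{Bh}).
\end{itemize}

\begin{lemma}\label{lem:blocks}
Let $g:\IR\to\IR$ be $1$-Lipschitz and put $F_\ell(x)=\tr g(H_{[1,\ell]}(x,\omega))$. For $1\le\ell\le N$ and all $x$,
\[
\Big|\frac{F_N(x)}N-\int g\,d\nu\Big|\le C\Big(\frac1\ell+\frac\ell N\Big)
+\frac1\ell\,\Big|\frac1N\sum_{j=0}^{N-1}F_\ell(T^jx)-\la F_\ell\ra\Big| ,
\]
where $C$ depends only on $\|V\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $g(0)=0$, so that $|F_m|\le Cm$. By (c), deleting one bond from $H_{[1,N]}$ changes $\tr g(H_{[1,N]})$ by at most $2$. Fix a residue $i$ modulo $\ell$. Cut $[1,N]$ into intervals $[j+1,j+\ell]$ with $j\equiv i$ and at most two shorter intervals. This gives
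\[
\Big|F_N(x)-\sum_{0\le j<N,\ j\equiv i}F_\ell(T^jx)\Big|\le C(N/\ell+\ell).
\]
Averaging over $i$ and dividing by $N$, we get
\[
\Big|\frac{F_N(x)}N-\frac1{N\ell}\sum_{j=0}^{N-1}F_\ell(T^jx)\Big|\le C\Big(\frac1\ell+\frac\ell N\Big).
\]
Integrating in $x$ and letting $N\to\infty$ yields $|\int g\,d\nu-\la F_\ell\ra/\ell|\le C/\ell$. The last two bounds prove the lemma.
\end{proof}

If $\psi$ solves \eqref{eq:H} and $I=[a,b]$, then $(H_I-E)(\psi|_I)=\psi(a-1)\delta_a+\psi(b+1)\delta_b$. Cramer's rule turns this into the Poisson formula
\begin{equation}\label{eq:poisson}
f_{[k-n,k+n]}\,\psi(k)=f_{[k+1,k+n]}\,\psi(k-n-1)+f_{[k-n,k-1]}\,\psi(k+n+1).
\end{equation}
We shall truncate the logarithm by setting $g_\eta(t)=\log\max(|t|,\eta)$. Note that
\begin{equation}\label{eq:trunc}
\Lip(g_\eta)=\eta^{-1},\qquad \int_\IR\big|g_\eta(t)-\log|t|\big|\,dt=2\eta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
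Fix $x$, and let $I_n$ be intervals with $|I_n|\to\infty$. Lemma~\ref{lem:blocks} and (a) are uniform in the phase, so $\int g\,d\nu_{I_n}\to\int g\,d\nu$ for each Lipschitz $g$. Hence $g_\eta*\nu_{I_n}\to g_\eta*\nu$ pointwise and locally boundedly. By \eqref{eq:trunc}, replacing $g_\eta$ with $\log|\cdot|$ changes each of these convolutions by $2\eta$ in $L^1(\IR)$. Since $\eta$ is arbitrary, the Thouless formula gives
\[
|I_n|^{-1}\log|f_{I_n}|\longrightarrow L(\omega,\cdot)\quad\text{in }L^1_{\rm loc}(dE).
\]
Apply this to $[-n,n]$, $[1,n]$ and $[-n,-1]$, and pass to a subsequence along which all three limits hold for $E$ outside a null set. Take such an $E$ with $L=L(\omega,E)>0$ and a polynomially bounded solution $\psi$. Along the subsequence, \eqref{eq:poisson} gives
\[
|\psi(0)|\le e^{-nL+o(n)}\big(|\psi(-n-1)|+|\psi(n+1)|\big)\longrightarrow0 .
\]
The same argument at the phase $Tx$ gives $\psi(1)=0$, for $E$ outside a second null set. Hence $\psi\equiv0$.
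\end{proof}

\section{Elimination of resonances with a phase-independent set of energies}\label{sec:3}

From now on $V\in C^\alpha$, where we may assume $\alpha\le1$, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. For a point of a torus, $\|\cdot\|$ is the distance to $0$ in the maximum norm. Let $\cP$ be the torus of all pairs $(x,\omega)$. Let $K$ be a large power of $4$, and put
\[
r=K^{-3/2},\qquad \cK=\{k\in\IZ:K\le|k|\le4K\},\qquad
\gamma=\begin{cases}0&\text{for the shift,}\\ 1/3&\text{for the skew-shift.}\end{cases}
\]
Implicit constants in this section depend only on $V$ and $\alpha$.

We first bound the chance that an orbit starting in a small cube hits a given set. The set is arbitrary, which is why no information on the shape of the resonant sets will be needed.

\begin{lemma}\label{lem:hit}
Let $\ve>0$. There is an open set $\cG\subset\cP$ with $\mes(\cP\setminus\cG)\lesssim K^{-\ve}$ such that, for every closed cube $P\subset\cP$ of side $r$ and every Borel set $S\subset\TT^2$,
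\[
\mes\{(x,\omega)\in P\cap\cG:\ T_\omega^kx\in S\text{ for some }k\in\cK\}\lesssim K^{1+\gamma+\ve}\mes S\,\mes P .
\]
\end{lemma}

\begin{proof}
Write $\pi_k(x,\omega)=T^k_\omega x$. For the skew-shift,
\begin{equation}\label{eq:Tk}
\pi_k(x,\omega)=\big(x_1+kx_2+\tfrac{k(k-1)}2\omega,\ x_2+k\omega\big),\qquad k\in\IZ .
\end{equation}

\emph{Step 1: a single $k$.} We claim that for $k\in\cK$ and Borel $Z\subset\TT^2$,
\begin{equation}\label{eq:one}
\mes(P\cap\pi_k^{-1}Z)\lesssim (Kr)^{-2}\mes Z\,\mes P=K\mes Z\,\mes P .
\end{equation}
For the shift, fix $x$. The map $\omega\mapsto x+k\omega$ has Jacobian $k^2$, and it is injective on a square of side $r$ because $|k|r<1$. For the skew-shift, fix $x_1$. As a function of $(x_2,\omega)$, the map \eqref{eq:Tk} has Jacobian $k(k+1)/2$. It too is injective on a square of side $r$. Indeed, let two points with the same image differ by $(u,v)$, where $|u|,|v|\le r$. The second coordinate forces $u=-kv$. The first then forces $(k+1)u/2\in\IZ$, so $u=v=0$. In both cases \eqref{eq:one} follows by a change of variables and Fubini's theorem.

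\emph{Step 2: overlaps.} For $\theta\in\TT^2$ let
\begin{equation}\label{eq:R}
R(\theta)=\#\{h\in\IZ:\ |h|\le8K,\ \|h\theta\|\le8K^{-1/2}\}.
\end{equation}
Put $\theta_k(x,\omega)=\omega$ for the shift and $\theta_k(x,\omega)=(\omega,2x_2+k\omega)$ for the skew-shift. Each map $\theta_k:\cP\to\TT^2$ preserves Lebesgue measure. Set
\[
M=K^{\gamma+\ve},\qquad \cG=\{p\in\cP:\ R(\theta_k(p))\le M\text{ for all }k\in\cK\}.
\]
This set is open, since $R$ is integer-valued and upper semicontinuous. By Lemma~\ref{lem:lattice}, its complement has measure $\lesssim KM^{-3}$ for the skew-shift. For the shift the bound is $M^{-3}$, because $\theta_k$ does not depend on $k$. Both bounds equal $K^{-3\ve}$.

We claim that no point $z$ lies in more than $M$ of the $\sigma$-compact sets $Z_k=\pi_k(P\cap\cG)$, $k\in\cK$. Fix one representation $z=\pi_k(x,\omega)$ with $(x,\omega)\in P\cap\cG$. Suppose that also $z=\pi_{k'}(x',\omega')$ with $(x',\omega')\in P$ and $k'\in\cK$, and let $h=k'-k$. For the shift,
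\[
h\omega=x-x'+k'(\omega-\omega').
\]
For the skew-shift the same identity holds with $x_2-x_2'$ in place of $x-x'$. In addition, \eqref{eq:Tk} gives
\[
2x_1+x_2+k(x_2+z_2)=2z_1+z_2=2x_1'+x_2'+k'(x_2'+z_2),
\]
and therefore
\[
h(2x_2+k\omega)=h(x_2+z_2)=2(x_1-x_1')+(k'+1)(x_2-x_2').
\]
In both cases $|h|\le8K$ and $\|h\theta_k(x,\omega)\|\le(4K+3)r\le8K^{-1/2}$. So there are at most $R(\theta_k(x,\omega))\le M$ choices of $k'$, as claimed.

By \eqref{eq:one}, the measure in the lemma is at most
\[
\sum_{k\in\cK}\mes\big(P\cap\pi_k^{-1}(S\cap Z_k)\big)\lesssim K\mes P\sum_{k\in\cK}\mes(S\cap Z_k)\le KM\mes P\,\mes S. \qedhere
\]
\end{proof}

Resonances are measured by the function
\[
d_n(x,\omega,E)=\dist\big(E,\spec H_{[-n,n]}(x,\omega)\big).
\]
The hypothesis of Theorem~\ref{th:2} says precisely that
\begin{equation}\label{eq:eps}
\ve:=\tfrac17\big(\tfrac32\alpha-1-\gamma\big)>0 .
\end{equation}

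\begin{prop}\label{prop:elim}
Assume \eqref{eq:eps} and let $n=\lfloor K^\ve\rfloor$. There are a set $\cB(K)\subset\cP$ and, for each $\omega$, a set $\cE_\omega(K)\subset\IR$ such that
\begin{itemize}
\item $\mes\cB(K)\lesssim K^{-\ve}$ and $\mes\cE_\omega(K)\lesssim K^{-\ve}$;
\item if $(x,\omega)\notin\cB(K)$, $E\notin\cE_\omega(K)$ and $d_n(x,\omega,E)\le K^{-2}$, then $d_n(T_\omega^kx,\omega,E)>K^{-2}$ for all $k\in\cK$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\delta=(1+3[V]_\alpha)n^2r^\alpha\ge K^{-2}$. If $\|(x,\omega)-(x',\omega')\|\le r$, then $\|T^j_\omega x-T^j_{\omega'}x'\|\le3n^2r$ for $|j|\le n$. By (c), such pairs satisfy
\begin{equation}\label{eq:stable}
|d_n(x,\omega,E)-d_n(x',\omega',E')|\le\delta+|E-E'| .
\end{equation}
Let $S(\omega,E,t)=\{z\in\TT^2:d_n(z,\omega,E)\le t\}$. There are $2n+1$ eigenvalues, so Fubini's theorem gives $\int\mes S(\omega,E,t)\,dE\le2t(2n+1)$. Hence the set
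\[
\cE_\omega(K)=\{E:\ \mes S(\omega,E,7\delta)>n\delta K^\ve\}
\]
has measure $\lesssim K^{-\ve}$.

Tile $\cP$ by closed cubes $P$ of side $r$, with centers $(x_P,\omega_P)$. For each $P$ consider the sets $S(\omega_P,E',4\delta)$, where $E'$ runs over $\spec H_{[-n,n]}(x_P,\omega_P)$. Let $S_P$ be the union of those among them which have measure at most $n\delta K^\ve$. Then
\[
\mes S_P\lesssim n^2\delta K^\ve\lesssim K^{5\ve-3\alpha/2}.
\]
With $\cG$ as in Lemma~\ref{lem:hit}, define
\[
\cB(K)=(\cP\setminus\cG)\cup\bigcup_P\{(x,\omega)\in P:\ T^k_\omega x\in S_P\text{ for some }k\in\cK\}.
\]
By that lemma and \eqref{eq:eps}, $\mes\cB(K)\lesssim K^{-\ve}+K^{1+\gamma+6\ve-3\alpha/2}=2K^{-\ve}$.

Now let $(x,\omega)\in P\setminus\cB(K)$, $E\notin\cE_\omega(K)$ and $d_n(x,\omega,E)\le K^{-2}$. By \eqref{eq:stable}, some eigenvalue $E'$ of $H_{[-n,n]}(x_P,\omega_P)$ satisfies $|E-E'|\le2\delta$. Using \eqref{eq:stable} again, we get
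\[
S(\omega,E,\delta)\subset S(\omega_P,E',4\delta)\subset S(\omega,E,7\delta).
\]
The last set has measure at most $n\delta K^\ve$, so the middle one is contained in $S_P$. For $k\in\cK$ we have $T^k_\omega x\notin S_P$. Hence $d_n(T_\omega^kx,\omega,E)>\delta\ge K^{-2}$.
\end{proof}

\section{Decay on non-resonant intervals and the proof of Theorem \ref{th:2}}\label{sec:4}

Call $\omega$ \emph{Diophantine} if there is $c>0$ such that $\|m\cdot\omega\|\ge c|m|^{-3}$ for all nonzero $m\in\IZ^2$ (for the skew-shift, $m\in\IZ$). Almost every $\omega$ is Diophantine. Implicit constants may now depend on $\omega$ as well.

\begin{lemma}\label{lem:rate}
There is $\sigma=\sigma(\alpha)>0$ such that, for Diophantine $\omega$, all $x$, all intervals $I$ and all Lipschitz $g$,
\[
\Big|\int g\,d\nu_I-\int g\,d\nu\Big|\lesssim |I|^{-2\sigma}\Lip(g).
\]
\end{lemma}

\begin{proof}
We may take $I=[1,N]$ and $\Lip(g)=1$. The map $T^j$ is $(1+j)$-Lipschitz for $j\ge0$, so (c) gives $[F_\ell]_\alpha\lesssim\ell^2$. By Lemmas~\ref{lem:blocks} and~\ref{lem:erg}, the left side is $\lesssim\ell^{-1}+\ell N^{-\beta}$, where $\beta=\alpha/96$. Take $\ell=\lceil N^{\beta/2}\rceil$ and $\sigma=\beta/4$.
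\end{proof}

A monotone function has a finite derivative almost everywhere. Therefore
\[
\cN_\omega=\Big\{E:\ \sup_{\eta>0}\eta^{-1}\nu_\omega([E-\eta,E+\eta])=\infty\Big\}
\]
has measure zero.

\begin{prop}\label{prop:green}
Let $\omega$ be Diophantine, $E\notin\cN_\omega$, $\lambda<L(\omega,E)$ and $A>0$. There is $n_0$ such that the following holds for all $n\ge n_0$, $x\in\TT^2$ and $k\in\IZ$. If $d_n(T^kx,\omega,E)\ge n^{-A}$, then every solution of \eqref{eq:H} obeys
\begin{equation}\label{eq:step}
|\psi(k)|\le e^{-\lambda(n+1)}\max_\pm|\psi(k\pm(n+1))| .
\end{equation}
\end{prop}

\begin{proof}
Let $|I|=N$, $\eta=N^{-\sigma}$ and $L=L(\omega,E)$. All error terms below are uniform in $x$ and in the position of $I$. By Lemma~\ref{lem:rate}, monotone convergence and the Thouless formula,
\begin{equation}\label{eq:L}
\int g_\eta(t-E)\,d\nu_I(t)=\int g_\eta(t-E)\,d\nu(t)+O(\eta)=L+o(1),\qquad N\to\infty .
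\end{equation}
Since $\log|t|\le g_\eta(t)$, it follows that $\log|f_I|\le NL+o(N)$.

Next apply Lemma~\ref{lem:rate} to an $\eta^{-1}$-Lipschitz function lying between the indicators of $[E-\eta,E+\eta]$ and $[E-2\eta,E+2\eta]$. Since $E\notin\cN_\omega$, it shows that $H_I$ has $O(N\eta)$ eigenvalues within $\eta$ of $E$. These are the only eigenvalues $t$ at which $g_\eta(t-E)$ and $\log|t-E|$ differ. If $I=[k-n,k+n]$ and $d_n(T^kx,\omega,E)\ge n^{-A}$, each difference is at most $A\log n$. For this $I$, \eqref{eq:L} therefore gives
\[
\log|f_I|\ge NL-o(N)-O(N^{1-\sigma}\log N)=NL-o(N).
\]
Insert both bounds in \eqref{eq:poisson}. The result is $|\psi(k)|\le e^{-nL+o(n)}\max_\pm|\psi(k\pm(n+1))|$, which implies \eqref{eq:step} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $K$ run through the large powers of $4$, and put
\[
\cB=\limsup_K\cB(K),\qquad \cE_\omega=\cN_\omega\cup\limsup_K\cE_\omega(K).
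\]
These are null sets by Proposition~\ref{prop:elim} and the Borel--Cantelli lemma. Let $Q$ consist of the $\omega$ which are not Diophantine and those for which $\{x:(x,\omega)\in\cB\}$ is not null. Then $\mes Q=0$ by Fubini's theorem.

Fix $\omega\notin Q$. For a.e.\ $x$, neither $(x,\omega)$ nor $(Tx,\omega)$ lies in $\cB$. Take such an $x$, any $E\notin\cE_\omega$, and $\lambda,\psi$ as in the theorem. Replacing $x,\psi$ by $Tx,\psi(\cdot+1)$ if necessary, we may assume $\psi(0)\ne0$ and $(x,\omega)\notin\cB$.

Let $n=\lfloor K^\ve\rfloor$ and $A=3/\ve$, so that $K^{-2}\ge n^{-A}$ for large $K$. Since $\psi$ is polynomially bounded and $\psi(0)\neq0$, inequality \eqref{eq:step} fails at $k=0$ for all large $n$. By Proposition~\ref{prop:green}, $d_n(x,\omega,E)\le K^{-2}$ for all large $K$. For large $K$, Proposition~\ref{prop:elim} now gives $d_n(T^kx,\omega,E)>K^{-2}$ whenever $K\le|k|\le4K$. So \eqref{eq:step} holds at these $k$. Consequently there is $k_0$ such that \eqref{eq:step} holds at every $|k|\ge k_0$, with some $n=n(k)\ge1$.

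Start at a site $k$ with $|k|\ge k_0$ and move to a site where the maximum in \eqref{eq:step} is attained. Repeat until the path enters $(-k_0,k_0)$. If it is at $j$ after steps of total length $s$, then
\[
|\psi(k)|\le e^{-\lambda s}|\psi(j)|,\qquad |j-k|\le s .
\]
If the path never stops, then $s\to\infty$, and the polynomial bound gives $\psi(k)=0$. If it stops, then $s\ge|k|-k_0$. In either case
\[
|\psi(k)|\le e^{-\lambda(|k|-k_0)}\max_{|j|<k_0}|\psi(j)| .
\]
Finally, two decaying solutions have zero Wronskian and are thus proportional. So for normalized $\psi$ the constant depends only on $x,\omega,E,\lambda$.
\end{proof}

\appendix

\section{A rate in the ergodic theorem}

The next estimate is standard, and a version of it is also used in \cite{CGS}.

\begin{lemma}\label{lem:erg}
Let $\omega$ be Diophantine and $\varphi\in C^\alpha(\TT^2)$, $0<\alpha\le1$. Then, uniformly in $x$,
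\[
\Big|\frac1N\sum_{j=0}^{N-1}\varphi(T^jx)-\la\varphi\ra\Big|\lesssim[\varphi]_\alpha N^{-\alpha/96}.
\]
\end{lemma}

\begin{proof}
For $m\in\IZ^2\setminus\{0\}$ put $u_j=\exp(2\pi i\,m\cdot T^jx)$ and $W_m=N^{-1}\sum_{j=0}^{N-1}u_j$. For the shift, and for the skew-shift with $m_1=0$, the sum is geometric and $|W_m|\lesssim|m|^3/N$. Otherwise \eqref{eq:Tk} shows that $u_{j+h}\overline{u_j}$ is geometric in $j$, with ratio $\exp(2\pi i\,hm_1\omega)$. For $1\le J\le N$, van der Corput's inequality \cite[Chapter~1, Lemma~3.1]{KN} gives
\[
|W_m|^2\lesssim\frac1J+\max_{1\le h<J}\frac1N\Big|\sum_{j=0}^{N-h-1}u_{j+h}\overline{u_j}\Big|\lesssim\frac1J+\frac{(J|m|)^3}N .
\]
Take $J=\lceil N^{1/4}\rceil$. In all cases we obtain $|W_m|\lesssim|m|^3N^{-1/8}$.

We may assume $\la\varphi\ra=0$, so that $|\hat\varphi(m)|\le[\varphi]_\alpha$. The Fej\'er kernel of order $D$ has second moment $O(1/D)$. Hence the Fej\'er mean of $\varphi$ of order $D$ in each variable differs from $\varphi$ by $O([\varphi]_\alpha D^{-\alpha/2})$ uniformly. It has $O(D^2)$ Fourier modes. So the Birkhoff average of $\varphi$ is $\lesssim[\varphi]_\alpha(D^{-\alpha/2}+D^5N^{-1/8})$ in modulus. Take $D=\lceil N^{1/48}\rceil$.
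\end{proof}

\section{A metric estimate for the number of close returns}

We use a standard argument from the geometry of numbers.

\begin{lemma}\label{lem:lattice}
For $K,M\ge1$, the function \eqref{eq:R} satisfies $\mes\{\theta\in\TT^2:R(\theta)>M\}\lesssim M^{-3}$, with an absolute constant.
\end{lemma}

\begin{proof}
Consider the mutually dual lattices of covolume one in $\IR^3$,
\begin{align*}
\Lambda&=\{(h/K,\ K^{1/2}(h\theta-a)):\ h\in\IZ,\ a\in\IZ^2\},\\
\Lambda^*&=\{(K(b-m\cdot\theta),\ K^{-1/2}m):\ b\in\IZ,\ m\in\IZ^2\}.
\end{align*}
Suppose $R(\theta)>M$. Then $\Lambda\cap[-8,8]^3$ has more than $M$ points. Let $U\neq\{0\}$ be their linear span, and let $\Delta$ be the covolume of $\Lambda\cap U$ in $U$. Choose a basis of $U$ among these points. The parallelepiped it spans contains a fundamental domain of $\Lambda\cap U$. The translates of this domain by our points are disjoint and lie in a ball of radius $100$ in $U$. Hence $\Delta\le t:=C/M$ with an absolute constant $C$.

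We may assume $t<1$, since otherwise the lemma is trivial. Then $\dim U\ne3$.

If $\dim U=1$, then $\Lambda$ has a nonzero vector of length at most $t$. So $\|h\theta\|\le tK^{-1/2}$ for some $0<|h|\le tK$. The set of such $\theta$ has measure $\lesssim tK\cdot t^2/K=t^3$.

If $\dim U=2$, take the cross product of a basis of $\Lambda\cap U$. It has length $\Delta$, and it lies in $\Lambda^*$ because any three vectors of $\Lambda$ have an integer determinant. So $\|m\cdot\theta\|\le t/K$ for some $m\in\IZ^2$ with $0<|m|\le tK^{1/2}$. The set of such $\theta$ has measure $\lesssim t^2K\cdot t/K=t^3$.
\end{proof}

\end{document}
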